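\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The optimal uniqueness threshold for mean field equations with general weights in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness of solutions of mean field equations on arbitrary bounded planar domains, with no assumption on the Laplacian of the weight. If the logarithm of the weight is subharmonic up to an error of oscillation $d$, uniqueness holds below an explicit mass $\rho_*(d)\geq 8\pi/(1+d)$. For every $d>0$ this constant is optimal on every smooth domain. The proof combines a Bol's type inequality for two measures with a comparison argument on the tree of level curves of a test function.
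\end{abstract}

\section{Introduction}

Given a bounded domain $\Omega\subset\R^2$ and a positive weight $K$, we study the problem
\begin{equation}\label{general}
\left\{\begin{array}{ll}
\Delta u+\rho\frac{Ke^u}{\int_\Omega Ke^u}=f&\text{in }\Omega\\
u=g&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Let $\Delta F=f$ in $\Omega$ and $F=g$ on $\partial\Omega$. Replacing $u$ by $u-F$ and $K$ by $Ke^F$ reduces \eqref{general} to
\begin{equation}\label{MF}
\Delta u+\rho\frac{Ke^u}{\int_\Omega Ke^u}=0,\qquad u\in H^1_0(\Omega).
\end{equation}
For $K\equiv1$, uniqueness on simply-connected domains is due to Suzuki \cite{Suzuki} when $\rho<8\pi$ and to Chang, Chen and Lin \cite{CCL} when $\rho=8\pi$. Bartolucci and Lin \cite{BL} treated multiply-connected domains. Gui and Moradifam \cite{GM} obtained the threshold $8\pi$ for \eqref{general} on simply-connected domains, assuming $f+\Delta\ln K\geq0$. After the work \cite{BL0,WZ} on singular weights, the most general result we know is the following; see also \cite{BGJM}.\\ \\
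{\bf Theorem A.} (Bartolucci, Jevnikar and Lin \cite{BJL}) \textit{Let $\Omega$ be bounded, simply-connected, and piecewise $C^2$ in the sense of \cite{BJL}. Let $\ln K$ be the sum of a harmonic function in $C(\overline\Omega)$ and the Green potential of a compactly supported signed measure whose positive part has mass $4\pi\alpha<4\pi$. Then \eqref{MF} has at most one solution for $0<\rho\leq8\pi(1-\alpha)$.}\\

All these results restrict $\Delta\ln K$. For example, they say nothing about $K=1+\epsilon\sin(Nx_1)$ for large $N$, however small the fixed number $\epsilon>0$ is. We remove this restriction and find the constant that replaces $8\pi$. For $d>0$ put $\kappa=e^{-d}$, $\delta=1-\kappa$, and
\[
I(s,z)=\delta s(1-s^2)\int_z^s\frac{d\zeta}{\zeta^2(\kappa+\delta s^2-\zeta^2)},\qquad 0<z<s<1.
\]
Define $\rho_*(0)=8\pi$ and
\begin{equation}\label{rhostar}
\rho_*(d)=8\pi m_*,\qquad m_*=\inf\{1-z:\ I(s,z)\geq1\text{ for some }s\}.
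\end{equation}
Lemma \ref{bounds} shows that
\[
\frac{8\pi}{1+d}\leq\rho_*(d)<4\pi(1+e^{-d/2})\quad(d>0),\qquad\lim_{d\to\infty}d\,\rho_*(d)=8\pi.
\]
We consider weights of the following form.
\begin{itemize}
\item[(H)] $K=e^{h_1-h_2+\eta}\in L^r(\Omega)$ for some $r>1$. Here $h_1,h_2\not\equiv-\infty$ are subharmonic in a simply-connected domain $D\supseteq\Omega$, the measure $\Delta h_2$ has mass at most $4\pi\alpha<4\pi$, and $\eta$ is measurable with $\osc_\Omega\eta:=\sup_\Omega\eta-\inf_\Omega\eta\leq d$.
\end{itemize}
Every weight lying between two positive constants satisfies (H), with $\alpha=0$ and $d=\ln(\sup K/\inf K)$.

\begin{theorem}\label{main}
Let $\Omega$ be any bounded domain and let $K$ satisfy (H). If
\[0<\rho<(1-\alpha)\rho_*(d),\]
then \eqref{MF} has at most one solution, and it is non-degenerate. If $d>0$ and $\eta$ is continuous, the same holds for $\rho=(1-\alpha)\rho_*(d)$.
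\end{theorem}

In the formulation of \cite{GM}, where $\eta\equiv0$, this gives the next result.

\begin{theorem}\label{two}
Let $\Omega$ be bounded and simply-connected, and let $w_1\not\equiv w_2$ in $C^2(\Omega)\cap C(\overline\Omega)$ satisfy
\[\Delta w_i+e^{w_i}=f,\qquad\int_\Omega e^{w_1}=\int_\Omega e^{w_2}=\rho,\]
with $w_2-w_1$ constant on $\partial\Omega$. Suppose that $f\geq\Delta\eta$ in the sense of distributions, where $\eta\in C(\Omega)$ and $\osc_\Omega\eta\leq d$. Then $\rho\geq\rho_*(d)$, and the inequality is strict if $d>0$.
\end{theorem}

Taking $\eta=\ln K+F$ in Theorem \ref{main}, we need no condition on the topology or on the signs of the data.

\begin{corollary}
Let $\Omega$ be a smooth bounded domain, $0<K\in C(\overline\Omega)$, $f\in L^\infty(\Omega)$ and $g\in C(\partial\Omega)$. Then \eqref{general} has at most one solution whenever
\[0<\rho<\frac{8\pi}{1+\osc_\Omega(\ln K+F)}.\]
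\end{corollary}

The constant $\rho_*(d)$ cannot be improved on any smooth domain.

\begin{theorem}\label{sharp}
Let $d>0$ and $\rho_*(d)<\rho<\min\{2\rho_*(d),8\pi\}$. On every smooth bounded domain there is a positive $K\in C^\infty(\overline\Omega)$, satisfying (H) with $\alpha=0$, for which \eqref{MF} has at least two solutions. On a suitable smooth simply-connected domain one can take $e^{-d}\leq K\leq1$.
\end{theorem}

We do not claim optimality when $\alpha$ and $d$ are both positive. Two differences between Theorem \ref{two} and the statement in the arXiv version of \cite{GM} are necessary. First, the right hand sides must be equal, and not merely ordered. Indeed, on a disk with $K=1$ and $g=0$, problem \eqref{general} is solvable for both $f=0$ and $f=1$ and every $\rho<8\pi$. Second, for $d=0$ strict inequality needs some boundary regularity, as in Theorem A. On the cusped domain $\{\zeta-\zeta^3/3:\zeta\in\mathbb C,\ |\zeta|<1\}$ the functions
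\[
w_\tau(\zeta-\zeta^3/3)=\ln(32\tau^2)-2\ln\big(|1+i\zeta+\zeta^2|^2+\tau^2|1-i\zeta+\zeta^2|^2\big),\quad\tau>0,
\]
solve $\Delta w+e^w=0$ and differ by constants on the boundary. Each represents a sphere with a slit, and so has mass $8\pi$.

As in \cite{Suzuki,CCL,BJL}, we deduce uniqueness from non-degeneracy. Our Bol's type inequality (Proposition \ref{Bol}) is a weak form of an inequality of Topping \cite{Topping}. We prove it by the method of \cite{Bandle,Suzuki}, using $u\geq0$ to deal with holes as in \cite{BL}. Two-valued radial weights and the number $4\pi(1+\sqrt\kappa)$ occur in the $\sup+\inf$ inequality of Chen and Lin \cite{CL}. The new steps are the reduction of an arbitrary tree of level curves to two radial disks (Propositions \ref{cfunction} and \ref{gap}), and the proof that two equal disks are extremal (Lemma \ref{twodisks}).

\section{Preliminaries}

We begin with Huber's isoperimetric inequality.\\ \\
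{\bf Theorem B.} (\cite{Huber}) \textit{Let $h_1,h_2,D,\alpha$ be as in (H), and let $J\Subset D$ be bounded by a rectifiable Jordan curve. Then}
\[\Big(\int_{\partial J}e^{(h_1-h_2)/2}\Big)^2\geq4\pi(1-\alpha)\int_Je^{h_1-h_2}.\]

The rest of this section is one-dimensional. In Sections 2 and 3 we fix $d>0$.

\begin{lemma}\label{bounds}
We have $\frac1{1+d}\leq m_*<\frac{1+\sqrt\kappa}2$, and $d\,m_*\to1$ as $d\to\infty$.
\end{lemma}
{\bf Proof.} Put $X=(s^2-z^2)/(1-s^2)$. Substituting $\xi=1/\zeta$ and replacing the concave denominator by its chord, we get
\[
I=\delta s\int_{1/s}^{1/z}\frac{d\xi}{\kappa+\frac{s^2-\xi^{-2}}{1-s^2}}
\leq\frac{\delta(1-z^2)\ln(1+X/\kappa)}{z(s+z)(1+X)}
\leq\frac{1-z}z\cdot\frac{\delta\ln(1+X/\kappa)}{X+z},
\]
because $(s+z)(1+X)\geq X(1+z)+2z\geq(1+z)(X+z)$. Since $1<d/\delta<1+d$,
\[
\delta\ln(1+X/\kappa)=\delta d+\delta\ln(\kappa+X)\leq\delta d+d(\kappa+X)-\delta<d\Big(X+\frac d{1+d}\Big).
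\]
Thus $I<1$ when $z\geq d/(1+d)$, which is the lower bound.

Next take $s=2/3$ and $z=(1-\sqrt\kappa)/2$. Let $b^2=(4+5\kappa)/9$ and $N=\int_z^{2/3}(b^2-\zeta^2)^{-1}d\zeta$. Then $I=\frac{10\delta}{27b^2}(\frac1z-\frac32+N)$, so $I>1$ is equivalent to $20\sqrt\kappa+10\delta N>7$. This is clear if $\sqrt\kappa\geq0.35$. Otherwise $\delta>0.87$, and Jensen's inequality on $[\frac12,\frac23]$ gives $N\geq\frac16(b^2-\frac{49}{144})^{-1}>0.9$. So $I>1$ in both cases, and the upper bound follows.

Finally fix $t>1$ and take $s=1-t/d$, $z=s-d^{-2}$. The denominator in $I$ is at most $\kappa+2(s-\zeta)$, so $I\geq\frac12\delta s(1-s^2)\ln(1+2e^d/d^2)\to t$. Hence $\limsup d\,m_*\leq t$. \hfill$\Box$\\

A \emph{state} is a pair $p=(a,A)$ with $0\leq a\leq A$. It represents a region of area $A$ on which a weight equals $1$ on a part of area $a$ and $\kappa$ on the rest. We write $p\preceq p'$ if $p'-p$ is a state. Define
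\[
m(p)=\kappa A+\delta a,\qquad y(p)=A-\tfrac12A^2+\tfrac\delta2(A-a)^2,
\]
and call $m(p)$ the mass. With $s=1-a$ and $z=1-m$ we have
\begin{equation}\label{yid}
2\kappa y=\kappa+\delta s^2-z^2,\qquad y(p+p')\leq y(p)+y(p').
\end{equation}
Let $\PP$ be the set of states with $a\leq1$ and $m<2m_*$. By \eqref{yid} and Lemma \ref{bounds}, $y>0$ on $\PP\setminus\{0\}$.

Fix $p\in\PP$. For $0\leq\sigma\leq A$ let $y(\sigma),m(\sigma),z(\sigma)$ be the values at the state $(\min\{a,\sigma\},\sigma)$. Put $V=1$ for $\sigma<a$ and $V=\kappa$ for $\sigma>a$, so that $m'=V$ and $y'=z$. Consider
\begin{equation}\label{ode}
\varphi'=-Q/y,\qquad Q'=V\varphi,\qquad\varphi(0)=1,\quad Q(0)=0.
\end{equation}
Since $y(\sigma)$ is comparable to $\sigma$, Picard iteration gives a unique solution, which depends continuously on $p$. The formulas
\begin{equation}\label{radial}
\ln|x|^2=-\int_\sigma^A\frac1y,\qquad e^{w(x)}=\frac{4y(\sigma)}{|x|^2}
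\end{equation}
define a radial solution of $\Delta w+Ve^w=0$ in the unit disk with $\int Ve^w=4\pi m(p)$. In these terms \eqref{ode} reads $\Delta\varphi+Ve^w\varphi=0$.

Put $v=Q/y$ and $y_0=y(a)=(1-s^2)/2$. On $[0,a]$ we have $\varphi=z$ and $Q=y$. On $(a,A]$ differentiation gives
\begin{equation}\label{wronskian}
zQ-\kappa y\varphi=\delta sy_0,\qquad v'=-\delta sy_0/y^2.
\end{equation}
For $0<s<1$ it follows that $\varphi=z(1-I(s,z))$ while $0<z<s$. For $s\in\{0,1\}$ the first zero of $\varphi$ occurs at $z=0$.

Let $\Theta(p)$ be the continuous argument of $\varphi+iQ$ at $\sigma=A$, with $\Theta(0)=0$. Set $Y=\tan\Theta=Q/\varphi$. We say that $p$ has \emph{type I} if $\Theta<\pi/2$, and \emph{type II} if $\Theta>\pi/2$. By the preceding paragraph,
\begin{equation}\label{types}
\Theta(p)\geq\pi/2\ \Rightarrow\ m(p)\geq m_*,\qquad\Theta(p)<\pi/2\ \Rightarrow\ m(p)<1.
\end{equation}
If a dot denotes a variation of the coefficients in \eqref{ode}, Sturm's identity is $(\varphi\dot Q-Q\dot\varphi)'=\dot V\varphi^2-\dot yv^2$. Hence $\Theta$ is $C^1$ on $\PP\setminus\{0\}$, and
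\begin{equation}\label{partials}
\partial_A\Theta=\kappa\cos^2\Theta+\frac{\sin^2\Theta}y,\qquad
(\varphi^2+Q^2)\,\partial_a\Theta=\delta\Big(s^2+\int_a^A(\sigma-a)v^2d\sigma\Big).
\end{equation}
For type I states $0<\varphi(A)\leq s$. So along an absolutely continuous $\preceq$-increasing path of nonzero type I states,
\begin{equation}\label{riccati}
Y'\geq m'+Y^2A'/y.
\end{equation}
Equality holds along \eqref{ode}. There $y\leq\sigma$ and $Y\geq m\geq\kappa\sigma$, so
\begin{equation}\label{Ym}
Y(p)-m(p)\geq\kappa^2A^2/2\qquad\text{for $p$ of type I.}
\end{equation}

\begin{lemma}\label{super}
If $p_1+p_2\in\PP$ has type I, then $Y(p_1)+Y(p_2)\leq Y(p_1+p_2)$.
\end{lemma}
{\bf Proof.} Assume $p_i\neq0$. For $t\leq0$ solve $\sigma_i'=y_i(\sigma_i)$ with $\sigma_i(0)=A_i$. Put $p_i(t)=(\min\{a_i,\sigma_i\},\sigma_i)$ and $p(t)=p_1(t)+p_2(t)$. Then $Y_i'=m_i'+Y_i^2$. By \eqref{yid}, $A'=y_1+y_2\geq y$, so \eqref{riccati} gives $Y'\geq m'+Y^2$. Therefore
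\[(Y-Y_1-Y_2)'\geq(Y+Y_1+Y_2)(Y-Y_1-Y_2).\]
All three functions decay exponentially as $t\to-\infty$, and Gronwall's inequality gives the claim. \hfill$\Box$

\begin{lemma}\label{twodisks}
If $p_1,p_2\in\PP$ and $m(p_1)+m(p_2)<2m_*$, then $\Theta(p_1)+\Theta(p_2)<\pi$.
\end{lemma}
{\bf Proof.} Otherwise, by compactness, there is a pair of least total mass with $\Theta_1+\Theta_2\geq\pi$. Then $\Theta_1+\Theta_2=\pi$, and the pair maximizes this sum among pairs of the same total mass.

Neither state is zero. Indeed, if $p_2=0$, removing mass $\epsilon$ from the outer end of $p_1$ lowers $\Theta_1=\pi$ by $\epsilon+O(\epsilon^3)$, whereas $\Theta(\epsilon,\epsilon)=\epsilon+\epsilon^2/2+O(\epsilon^3)$. Thus $0<\Theta_i<\pi$ and $v_i>0$.

We first vary $s\in[\max\{1-m,0\},1]$ in one state, keeping its mass $m$ fixed. With mass as the independent variable, \eqref{ode} becomes $\varphi_m=-Q/(Vy)$, $Q_m=\varphi$. Here $2Vy$ equals $1-z^2$ for $z>s$ and $\kappa+\delta s^2-z^2$ for $z<s$. Sturm's identity, including the contribution of the moving jump, gives
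\[
(\varphi^2+Q^2)\,\partial_s\Theta\big|_m=\frac\delta\kappa\Big(y_0-s\int_a^Av^2d\sigma\Big).
\]
This is positive near the left end of the range of $s$, and negative near $s=1$, where $v\equiv\kappa$. So both states satisfy
\begin{equation}\label{EL}
0<s<1,\qquad a<A,\qquad\int_a^Av^2d\sigma=\ell:=\frac{y_0}s=\frac12\Big(\frac1s-s\Big).
\end{equation}
Next we vary $A_1$ and $A_2$ with their sum fixed. Since $\sin\Theta_1=\sin\Theta_2\neq0$, \eqref{partials} gives $y(p_1)=y(p_2)$. With $z_i=1-m(p_i)$ this reads
\begin{equation}\label{equaly}
z_2^2-z_1^2=\delta(s_2^2-s_1^2).
\end{equation}
Write $\sigma=a+\ell\tau$ and $A=a+\ell T$. Then \eqref{wronskian} and \eqref{EL} become
\[
\frac{dv}{d\tau}=-\delta\Big(1+\tau-\frac{\kappa\ell}{2s}\tau^2\Big)^{-2},\qquad v|_{\tau=0}=1,\qquad\int_0^Tv^2d\tau=1,
\]
where the bracket equals $y/y_0>0$. Assume $s_1\leq s_2$. As $\ell/s$ decreases in $s$, we have $0<v_1\leq v_2$ on the common range of $\tau$, and hence $T_1\geq T_2$. If $s_1=s_2$, then $T_1=T_2$, so $p_1=p_2$ and $\Theta_i=\pi/2$. This contradicts \eqref{types}. Thus $s_1<s_2$.

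Put $k=\kappa T_1$ and $\omega=k/(2s_1s_2)$. From $z_1=s_1-k\ell_1$ and $z_2\geq s_2-k\ell_2$ we get
\[
z_2-z_1\geq(s_2-s_1)(1+\tfrac k2+\omega),\qquad z_1+z_2\geq(s_1+s_2)(1+\tfrac k2-\omega).
\]
The first inequality and \eqref{equaly} yield
\begin{equation}\label{zsum}
z_1+z_2\leq\frac{\delta(s_1+s_2)}{1+\frac k2+\omega}.
\end{equation}
The second then gives $(1+\frac k2)^2-\omega^2\leq\delta$, so $\omega^2\geq k+\kappa$. In particular $\omega>\sqrt\kappa$ and $k\leq2\omega(\omega-\sqrt\kappa)$. Since $s_1+s_2\leq1+s_1s_2$, we obtain
\[
(1+\sqrt\kappa)(s_1+s_2)\leq(1+\sqrt\kappa)\Big(1+\frac k{2\omega}\Big)\leq1+\omega+\frac k2.
\]
Now \eqref{zsum} gives $z_1+z_2\leq1-\sqrt\kappa$. The total mass is therefore at least $1+\sqrt\kappa>2m_*$, a contradiction. \hfill$\Box$\\

In particular $\Theta<\pi$ on $\PP$, so type II states have $Q>0$ and $Y<0$.

\begin{lemma}\label{mono}
On the type II states, $y/Y^2$ is nondecreasing in both $a$ and $A$.
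\end{lemma}
{\bf Proof.} Put $R=-1/Y=|\varphi|/Q$ and $n=A-a$. By \eqref{partials},
\[
\partial_A(yR^2)=R(2+2\kappa yR^2+zR).
\]
This is positive, because $z+\kappa yR\geq0$ by \eqref{wronskian}. Also
\[
\partial_a(yR^2)=\frac{\delta yR}{Q^2}(2s^2+G),\qquad G=2\int_a^A(\sigma-a)v^2d\sigma-n|\varphi|v.
\]
To see that $G\geq0$, fix $a$ and regard all quantities as functions of $n$. Let $n_0\geq0$ be the zero of $\varphi$. By \eqref{wronskian}, $(nv)'=\mu v$ with $\mu=1-\delta sy_0n/(Qy)$. For $n>n_0$ both $Q$ and $y/n$ are positive and decreasing, so $\mu$ is nonincreasing. Hence
\[nv\geq\int_{n_0}^n\mu v\geq\mu(n)|\varphi|.\]
Thus $G'=v(nv-\mu|\varphi|)\geq0$, while $G(n_0)\geq0$. \hfill$\Box$\\

The next proposition contains all that we need from the model for the uniqueness proof.

\begin{proposition}\label{cfunction}
There is a real function $c$ on the states with $0<m<2m_*$ such that:
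\begin{itemize}
\item[(i)] $c$ is $\preceq$-nondecreasing, $c\leq1/(2m_*)$, and $m^2c$ is bounded as $m\to0$;
\item[(ii)] if $m(p+p')<2m_*$, then for all $S,S'\in\R$,
\[c(p)S^2+c(p')S'^2\leq c(p+p')(S+S')^2;\]
\item[(iii)] along an absolutely continuous $\preceq$-increasing path with $A$ strictly increasing, $y>0$ and $c'\geq(1-cm)^2A'/y$ almost everywhere.
\end{itemize}
\end{proposition}
{\bf Proof.} For $p\in\PP$ of type I put $Y^*(p)=Y(p)$. For $p$ of type II put
\[Y^*(p)=\max\{Y(p_1)+Y(p_2)\},\]
where the maximum is over $p_1,p_2\in\PP$ such that
\[
p_1\text{ has type II},\quad a_1\leq a,\quad A_1\leq A,\quad m(p_1)+m(p_2)\leq m(p).
\]
Here $m(p_2)\leq m(p)-m_*<m_*$, so $p_2$ ranges in a compact set of type I states. Since $Y(p_1)\to-\infty$ as $\Theta(p_1)\downarrow\pi/2$, the maximum is attained. The choice $(p,0)$ and Lemma \ref{twodisks} give
\begin{equation}\label{Ystar}
Y(p)\leq Y^*(p)<0.
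\end{equation}
Define $c=1/(m-Y^*)$, and $c=0$ if $\Theta=\pi/2$. Then $c<0$ for type I, and $0<c<1/m$ for type II.

For a general state let $\hat p=p$ if $a\leq1$, and $\hat p=(1,A+\delta(a-1)/\kappa)$ if $a>1$. Set $c(p)=c(\hat p)$. The map $p\mapsto\hat p$ preserves $m$ and $\preceq$, and does not decrease increments of $A$. By \eqref{yid}, $0<y(\hat p)\leq y(p)$. It therefore suffices to prove (i) and (iii) in $\PP$.

(i) Within each type, $Y^*-m$ is nondecreasing. For type I this follows from \eqref{riccati}. For type II, add the extra mass to $p_2$ and use \eqref{riccati} again. As $\Theta$ is monotone, so is $c$. Increasing the mass to $2m_*$ in $c<1/m$ gives $c\leq1/(2m_*)$. The last assertion follows from \eqref{Ym}.

(ii) We may assume $m(p')<m_*$, so that $p'$ has type I. If $c(p)\leq0\leq c(p+p')$, there is nothing to prove. Otherwise put $b=1/c(p)$ and $b'=1/c(p')<0$. If $c(p+p')<0$, then $p+p'$ belongs to $\PP$ by \eqref{types} and has type I, and Lemma \ref{super} gives
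\[1/c(p+p')\leq b+b'<0,\qquad b<0.\]
If $c(p)>0$, let $(p_1,p_2)$ be a maximizing pair for $\hat p$. Then $(p_1,p_2+p')$ is admissible for $\widehat{p+p'}$, and Lemma \ref{super} gives
\[0<1/c(p+p')\leq b+b',\qquad b>0.\]
In both cases $bb'(b+b')<0$ and $1/(b+b')\leq c(p+p')$. The claim follows from
\[
\frac{S^2}b+\frac{S'^2}{b'}-\frac{(S+S')^2}{b+b'}=\frac{(b'S-bS')^2}{bb'(b+b')}.
\]

(iii) The path meets $\{\Theta=\pi/2\}$ at most once. Elsewhere it suffices to show that
\[(Y^*)'\geq m'+(Y^*)^2A'/y\]
at points of differentiability. For type I this is \eqref{riccati}. For type II take a maximizing pair at $p$. When $A$ and $m$ increase by $\Delta A$ and $\Delta m$, increase $A_1$ by $\Delta A$ and add the remaining mass $\Delta m-\kappa\Delta A\geq0$ to $p_2$. The new pair is admissible, so \eqref{partials} and \eqref{riccati} give
\[(Y^*)'\geq m'+\frac{Y(p_1)^2}{y(p_1)}A'.\]
By Lemma \ref{mono} and \eqref{Ystar}, $Y(p_1)^2/y(p_1)\geq Y(p)^2/y(p)\geq Y^*(p)^2/y(p)$. \hfill$\Box$

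\section{Bol's type inequalities}

Let $K$ satisfy (H) and let $u$ solve \eqref{MF}. By the Moser--Trudinger inequality \cite{Moser}, $\Delta u\in L^{r_1}(\Omega)$ for some $r_1>1$. Hence $u$ is bounded, nonnegative, and continuous in $\Omega$. Moving a constant from $\eta$ to $h_1$, we assume that $V:=e^\eta$ takes values in $[\kappa,1]$. Put
\[
\gamma=4\pi(1-\alpha),\qquad w=h_1-h_2+u+\ln\frac\rho{\int_\Omega Ke^u}.
\]
Then $-\Delta u=Ve^w$ and $\int_\Omega Ve^w=\rho$.

\begin{proposition}\label{Bol}
Let $J$ be the interior of a simple closed polygon lying in $\Omega$, and let $G=J\cap\Omega$. Then
\[
\Big(\int_{\partial J}e^{w/2}\Big)^2\geq\gamma\int_Ge^w-\frac12\int_G\int_G\max\{V(x),V(x')\}e^{w(x)+w(x')}dx\,dx'.
\]
\end{proposition}
{\bf Proof.} Let $q\in H^1_0(G)$ solve $-\Delta q=Ve^w$. Then $H=u-q$ is harmonic in $G$, satisfies $0\leq H\leq u$, and takes the values of $u$ continuously on $\partial J$. Put $h=w-q$. We claim that
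\begin{equation}\label{huberholes}
\Big(\int_{\partial J'}e^{h/2}\Big)^2\geq\gamma\int_{J'\cap\Omega}e^h
\end{equation}
if $J'=J$, or if $J'$ is a smooth Jordan domain with $\partial J'\subset G$. Note that $J'\Subset D$.

Harmonic polynomials are dense in the continuous functions on a Jordan curve \cite{Walsh}. Choose one, $P$, with $H<P<H+\epsilon$ on $\partial J'$. Then $P>0$ in $J'$. The function $(H-P)^+$ vanishes near $\partial J'$ and is at most $u$, so it belongs to $H^1_0(J'\cap\Omega)$. The maximum principle gives $H\leq P$ in $J'\cap\Omega$. Applying Theorem B with $h_1+P$ in place of $h_1$ and letting $\epsilon\to0$ proves \eqref{huberholes}.

Let $0\leq\psi\in C_c^\infty(G)$, and apply \eqref{huberholes} to the outer boundaries of the components of $\{\psi>t\}$. The coarea formula and Minkowski's inequality give
\[\Big(\int_G|\nabla\psi|e^{h/2}\Big)^2\geq\gamma\int_G\psi^2e^h.\]
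Since $e^h\in L^1(G)$, this extends to nonnegative $\psi\in H^1_0(G)$. For $t>0$ put
\[\beta(t)=\int_{\{q>t\}}e^h,\qquad M(t)=\int_{\{q>t\}}Ve^w,\]
and take $\psi=\min\{(q-t)^+,\epsilon\}$. The equation for $q$ gives $\int|\nabla\psi|^2\leq\epsilon M(t)$. By the Cauchy--Schwarz inequality,
\[\gamma\epsilon^2\beta(t+\epsilon)\leq\epsilon M(t)\big(\beta(t)-\beta(t+\epsilon)\big).\]
Thus $\gamma\beta\leq-M\beta'$ almost everywhere. Multiplying by $e^t$ and integrating, we find
\[
\gamma\int_G(e^w-e^h)\leq\int_GM(q)e^w=\iint_{\{q(x')>q(x)\}}V(x')e^{w(x)+w(x')}dx\,dx'.
\]
By symmetry the last integral is at most $\frac12\iint\max\{V(x),V(x')\}e^{w(x)+w(x')}$. Since $h=w$ on $\partial J$, the proposition follows from \eqref{huberholes} with $J'=J$. \hfill$\Box$\\

Now suppose that $\lambda:=(1-\alpha)\rho_*(d)/\rho\geq1$. Write $V=\kappa+\delta\chi$ with $0\leq\chi\leq1$, and define measures on $\Omega$, extended by zero, by
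\[
dA=\frac\lambda\gamma e^wdx,\qquad da=\chi\,dA,\qquad dm=V\,dA,\qquad d\nu=\chi(1-\chi)\,dA.
\]
Then $m(\Omega)=2m_*$. Every Borel set $J$ has a state $p(J)=(a(J),A(J))$, of mass $m(J)$. For the values at two points we have
\[\max\{V,V'\}\leq1-\delta(1-\chi)(1-\chi')-\delta\chi(1-\chi)\chi'(1-\chi').\]
As $\lambda\geq1$, Proposition \ref{Bol} implies
\begin{equation}\label{Bol2}
\frac\lambda{\gamma^2}\Big(\int_{\partial J}e^{w/2}\Big)^2\geq y(p(J))+\frac\delta2\,\nu(J)^2.
\end{equation}
This inequality concerns Jordan domains only, and superlevel sets may have holes. So instead of rearranging a test function, we follow its level curves one at a time.

\begin{proposition}\label{gap}
Suppose $\lambda\geq1$. Let $\phi\in H^1_0(\Omega)$, and let $\bar\phi$ be its mean with respect to $m$. Then
\begin{equation}\label{poincare}
\frac1\gamma\int_\Omega|\nabla\phi|^2dx\geq\int_\Omega(\phi-\bar\phi)^2dm+\frac\delta{2A(\Omega)}\Big(\int_\Omega|\phi|\,d\nu\Big)^2.
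\end{equation}
\end{proposition}
{\bf Proof.} By density we may assume that $\phi\not\equiv0$ is piecewise affine on a finite triangulation and has compact support in $\Omega$. Extend it by zero, and let $t_0<\dots<t_N$ be its values at the vertices. Each component $e$ of a set $\{t_k<\phi<t_{k+1}\}$ is an annulus swept out by simple closed level polygons. We call it a \emph{ring}.

Let $J_e^-$ be the bounded component of $\R^2\setminus e$, and $J_e^+=J_e^-\cup e$. Let $t_e^-$ and $t_e^+$ be the values of $\phi$ on the inner and outer boundaries of $e$. For distinct rings $e,e'$, either $J_e^+\cap J_{e'}^+=\emptyset$, or $J_{e'}^+\subset J_e^-$, or $J_e^+\subset J_{e'}^-$. Thus the rings form a finite forest under inclusion. Moreover
\begin{equation}\label{decomp}
\phi=\sum_e\phi_e,
\end{equation}
where $\phi_e$ equals $0$ outside $J_e^+$, $\phi-t_e^+$ on $e$, and $t_e^--t_e^+$ on $J_e^-$. Indeed, both sides are Lipschitz, have compact support, and have the same gradient. The sets $J_e^+$ miss the unbounded component of $\R^2\setminus\operatorname{supp}\phi$, so their union has mass less than $2m_*$.

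For a set $J$ and a level $t$ define
\[
E=\frac1\gamma\int_J|\nabla\phi|^2dx,\qquad S=\int_J(\phi-t)\,dm,
\]
\[
\DD(J,t)=E-\int_J(\phi-t)^2dm+c(p(J))S^2.
\]
The last term is omitted if $m(J)=0$. Write $\DD_e^\pm=\DD(J_e^\pm,t_e^\pm)$.

We first cross a ring $e$. Parametrize its level polygons outward by $\tau=|t-t_e^-|$, and let $J_{e,\tau}$ be their interiors. By the coarea formula, $p(J_{e,\tau})$ is an absolutely continuous $\preceq$-increasing path with $A'>0$ almost everywhere. The Cauchy--Schwarz inequality and \eqref{Bol2} give $E'A'\geq y+\frac\delta2\nu^2$. If $t'=\pm1$, then $S'=\mp m$ and $(\int_J(\phi-t)^2dm)'=\mp2S$. By Proposition \ref{cfunction}(iii),
\[
\DD'\geq\frac{y+\frac\delta2\nu^2}{A'}\pm2S(1-cm)+S^2(1-cm)^2\frac{A'}y\geq\frac{\delta\nu^2}{2A'}.
\]
Since $c$ is nondecreasing, the singular part of the derivative of $\DD$ is nonnegative, and so are its jumps at the two ends. If $m(J_e^-)=0$, we use here that $cS^2\to0$ as $\tau\to0$, by Proposition \ref{cfunction}(i). Therefore
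\begin{equation}\label{edge}
\DD_e^+\geq\DD_e^-+\frac\delta2\int\frac{\nu(J_{e,\tau})^2}{A'}\,d\tau.
\end{equation}

Next let $e_1,\dots,e_j$ be the maximal rings inside $J_e^-$, where $j=0$ is allowed. By \eqref{decomp}, $\phi=t_e^-$ on $J_e^-\setminus\bigcup_iJ_{e_i}^+$, and $t_{e_i}^+=t_e^-$ for all $i$. Parts (i) and (ii) of Proposition \ref{cfunction} give
\begin{equation}\label{vertex}
\DD_e^-\geq\sum_i\DD_{e_i}^+.
\end{equation}
The same argument applies to the outermost rings, at the level $0$. Since $c\leq1/m(\Omega)$, the sum of their $\DD_e^+$ is at most $\frac1\gamma\int|\nabla\phi|^2-\int(\phi-\bar\phi)^2dm$. Summing \eqref{edge} and \eqref{vertex} over the forest, we obtain
\begin{align*}
\frac1\gamma\int|\nabla\phi|^2-\int(\phi-\bar\phi)^2dm
&\geq\frac\delta2\sum_e\int\frac{\nu(J_{e,\tau})^2}{A'}\,d\tau\\
&\geq\frac\delta{2A(\Omega)}\Big(\sum_e\int\nu(J_{e,\tau})\,d\tau\Big)^2.
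\end{align*}
Finally $\int\nu(J_{e,\tau})\,d\tau=\int|\phi_e|\,d\nu$, and \eqref{poincare} follows from \eqref{decomp}. \hfill$\Box$

\section{Proof of the main results}

{\bf Proof of Theorem \ref{main}.} By Lemma \ref{bounds}, $\rho_*(d)\to8\pi$ as $d\to0$, so we may assume $d>0$. Give $H^1_0(\Omega)$ the Dirichlet inner product. Equation \eqref{MF} is smooth in $(\rho,u)$. Its linearization $L$ at a solution is a symmetric compact perturbation of the identity. By Proposition \ref{gap},
\begin{equation}\label{coercive}
\langle L\phi,\phi\rangle=\int_\Omega|\nabla\phi|^2-\int_\Omega Ve^w(\phi-\bar\phi)^2\geq\Big(1-\frac\rho{(1-\alpha)\rho_*(d)}\Big)\|\phi\|^2
\end{equation}
for $\rho\leq(1-\alpha)\rho_*(d)$. This proves non-degeneracy below the threshold.

By the implicit function theorem, a solution at $\rho_0<(1-\alpha)\rho_*(d)$ continues to a maximal $C^1$ branch $u_\rho$, $\rho_1<\rho\leq\rho_0$, with $\rho_1\geq0$. Differentiating the equation gives $L\,\partial_\rho u=u/\rho$. By \eqref{coercive}, $\langle u,\partial_\rho u\rangle\geq0$. Hence $\|u_\rho\|\leq\|u_{\rho_0}\|$ and $\|\partial_\rho u\|\leq C/\rho$. If $\rho_1>0$, the branch would have a limit at $\rho_1$ and could be continued further. So $\rho_1=0$.

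As $u_\rho$ is bounded in $H^1_0$, the equation and the Moser--Trudinger inequality give $\|u_\rho\|=O(\rho)$. By the implicit function theorem at $(0,0)$, any two such branches agree for small $\rho$. The set where they agree is open and closed, so they agree at $\rho_0$.

Now let $\eta$ be continuous and $\rho=(1-\alpha)\rho_*(d)$. Then $\kappa<V<1$ on a nonempty open set $U$; if $\eta$ is constant, we normalize it so that $V=\sqrt\kappa$. Suppose $L\phi=0$. By \eqref{poincare}, $\phi=0$ in $U$, and the equation $-\Delta\phi=Ve^w(\phi-\bar\phi)$ forces $\bar\phi=0$. In the plane, unique continuation from open sets holds for potentials in $L^r_{\rm loc}$ with $r>1$ \cite{ABG}. Hence $\phi\equiv0$, and every solution is non-degenerate. Two distinct solutions would persist for slightly smaller $\rho$, which we have excluded. \hfill$\Box$\\ \\
{\bf Proof of Theorem \ref{two}.} Let $u_i\in H^1_0(\Omega)$ solve $-\Delta u_i=e^{w_i}$, and let $c_0$ be the boundary value of $w_2-w_1$. The function $\psi=w_2-w_1-c_0$ vanishes continuously on $\partial\Omega$ and has bounded Laplacian. Testing with $(\pm\psi-\epsilon)^+$ shows that $\psi\in H^1_0(\Omega)$, so $\psi=u_2-u_1$.

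Consequently $u_1$ and $u_2$ solve \eqref{MF} with the bounded weight $K=e^{w_1-u_1}$. They are distinct, since otherwise the equality of the masses would give $c_0=0$ and $w_1\equiv w_2$. Finally $\Delta(\ln K-\eta)=f-\Delta\eta\geq0$. Thus (H) holds with $D=\Omega$ and $\alpha=0$, and Theorem \ref{main} applies. \hfill$\Box$\\ \\
{\bf Proof of Theorem \ref{sharp}.} Put $z=1-\rho/(8\pi)\in(0,1-m_*)$, and choose $s$ with $I(s,z)>1$. The state with $a=1-s$ and mass $1-z$ belongs to $\PP$. By \eqref{radial} it gives a radial solution of $\Delta w+Ve^w=0$ in the unit disk $B$, with $\kappa\leq V\leq1$ and $\int_BVe^w=\rho/2$. Since $\varphi$ vanishes on an interior circle, the first Dirichlet eigenfunction $\psi>0$ of $-\Delta-Ve^w$ satisfies
\begin{equation}\label{unstable}
\int_B|\nabla\psi|^2<\int_BVe^w\psi^2.
\end{equation}
The function $u_0=w-w|_{\partial B}$ solves \eqref{MF} in $B$ with weight $V$ and parameter $\rho/2<\rho_*(d)$. By Theorem \ref{main} it is the only solution. Hence it minimizes the coercive functional $\frac1\rho\int_B|\nabla u|^2-\ln\int_BVe^u$.

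Let $\Omega_0=B_1\cup B_2$ consist of two translates of $B$ with disjoint closures, each carrying $V$ and $u_0$. On $H^1_0(\Omega_0)$ put
\[
Z_i(u)=\int_{B_i}Ve^u,\qquad\FF(u)=\frac1{2\rho}\int_{\Omega_0}|\nabla u|^2-\ln(Z_1+Z_2).
\]
If $Z_1=Z_2$, then $\ln(Z_1+Z_2)=\ln2+\frac12\ln Z_1+\frac12\ln Z_2$, and so $\FF(u)\geq\FF(u_0)$. Let $u^\pm$ equal $u_0\pm\epsilon\psi$ in $B_1$ and $u_0\mp\epsilon\psi$ in $B_2$. For small $\epsilon>0$, \eqref{unstable} gives
\[\FF(u^\pm)<\FF(u_0),\qquad\pm(Z_1-Z_2)(u^\pm)>0.\]

Join the disks by a segment. Choose smooth simply-connected domains $U_j\supset\overline{\Omega_0}$ lying within distance $1/j$ of the union of the disks and the segment. Choose smooth $V_j:\R^2\to[\kappa,1]$ with $V_j\to V$ almost everywhere in $\Omega_0$. Let $D$ be the given domain $\Omega$ with its holes filled. Since $D\setminus\Omega$ is compact in $D$, we can compose a Riemann map with an automorphism to obtain a conformal map $\Phi_j$ of $D$ onto $U_j$ with $\Phi_j(D\setminus\Omega)\cap\overline{\Omega_0}=\emptyset$. Then $\Omega_0\subset\Omega_j:=\Phi_j(\Omega)\subset U_j$. On $H^1_0(\Omega_j)$ define
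\[\FF_j(u)=\frac1{2\rho}\int_{\Omega_j}|\nabla u|^2-\ln\int_{\Omega_j}V_je^u.\]

Since $\rho<8\pi$, the Moser--Trudinger inequality on a large disk shows that these functionals are uniformly coercive. Suppose $u_j\in H^1_0(\Omega_j)$ converge weakly to $u$ in $H^1(\R^2)$. Then $u=0$ almost everywhere outside $\Omega_0$, so $u\in H^1_0(\Omega_0)$. Moreover $Z_i(u_j)\to Z_i(u)$ and $\liminf\FF_j(u_j)\geq\FF(u)$. Also $\FF_j(u^\pm)\to\FF(u^\pm)$. For large $j$ we therefore have
\[\FF_j(u^\pm)<\inf\{\FF_j(u):Z_1(u)=Z_2(u)\}.\]
It follows that the minimizers of $\FF_j$ on the weakly closed sets $\{Z_1\geq Z_2\}$ and $\{Z_1\leq Z_2\}$ satisfy $Z_1>Z_2$ and $Z_1<Z_2$ respectively. They are two distinct solutions of \eqref{MF} on $\Omega_j$ with weight $V_j$. Taking $\Omega$ simply-connected proves the last assertion of the theorem.

In general, composition with $\Phi_j$ gives two solutions on $\Omega$ with the smooth positive weight $K=|\Phi_j'|^2\,V_j\circ\Phi_j$. This weight satisfies (H) with $h_1=2\ln|\Phi_j'|$, $h_2=0$ and $\eta=\ln V_j\circ\Phi_j$. \hfill$\Box$

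\end{document}
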